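\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[thm]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ord}{\operatorname{ord}}
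\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Bp}{\mathbf{B}_+}

\begin{document}

\title[Automorphism groups of rank two]{Algebraic varieties with automorphism groups of rank at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\cong\Z^r$ act on a normal projective variety $X$, every non-trivial element having positive entropy. Suppose that $G$ preserves no fibration and has null entropy on its periodic proper subvarieties. We prove that if $r\ge2$, then $X$ admits an equivariant birational morphism onto a finite quotient of an abelian variety. This lowers the rank in Zhang's characterization of torus quotients from $\dim X-1$ to the optimal value $2$, and removes the conditions on the singularities.
\end{abstract}

\maketitle

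\section{Introduction}

All varieties are complex unless stated otherwise. A projective variety with many commuting automorphisms of positive entropy is expected to come from an abelian variety. We show that two automorphisms suffice, in every dimension, when the dynamics is not visible on a smaller variety.

An automorphism $g$ of a projective variety $X$ is of {\it positive entropy} if the spectral radius $\rho(g)$ of $g^*$ on $\NS_\R(X)$ exceeds $1$, and of {\it null entropy} otherwise. A group $G\le\Aut(X)$ is of {\it positive entropy} if all its non-trivial elements are. A subvariety is $G$-{\it periodic} if its stabilizer has finite index in $G$. We call $G$ {\it primitive} if there is no $G$-equivariant dominant rational map $X\dashrightarrow B$ with $0<\dim B<\dim X$. By a {\it torus quotient} we mean a variety $A/F$, where $A$ is an abelian variety and $F$ is a finite group acting freely on the complement of a finite subset of $A$.

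The bound below is due to Dinh and Sibony \cite{DS}, and the description of the extremal case to Zhang \cite{Z13, Z16}.

\begin{theorem}\label{known}
Let $X$ be a normal projective variety of dimension $n\ge3$ and $\Z^r\cong G\le\Aut(X)$ a group of positive entropy. Then $r\le n-1$. Suppose that $r=n-1$.
\begin{itemize}
\item[(1)] If $X$ is klt and every $G$-periodic proper subvariety is a point, then $X$ is a torus quotient.
\item[(2)] If $X$ is not rationally connected, then $X$ is birational to a torus quotient.
\end{itemize}
\end{theorem}

Part (1) follows from the main theorem of \cite{Z13} for quotient singularities and for klt threefolds. The rest is in \cite{Z16}, where (2) is also proved when $K_X+D$ is pseudo-effective for a $G$-periodic klt boundary $D$. For smaller rank, see the partial results of \cite{HL} and \cite{Li}. Dinh, Hu and Zhang \cite[Problem 1.7]{DHZ} ask for a classification of the primitive actions in the whole range $2\le r\le n-1$. Our main result covers this range.

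\begin{theorem}\label{ThA}
Let $X$ be a normal projective variety and $\Z^r\cong G\le\Aut(X)$ a group of positive entropy with $r\ge2$. Suppose that
\begin{itemize}
\item[(i)] $G$ is primitive, and
\item[(ii)] the stabilizer of every $G$-periodic proper subvariety $Y\subset X$ acts on $Y$ with null entropy.
\end{itemize}
Then there is a $G$-equivariant birational morphism $X\to A/F$ onto a torus quotient. Its exceptional locus is the union of the positive-dimensional $G$-periodic proper subvarieties. A finite-index subgroup of $G$ lifts to $A$.
\end{theorem}

The first corollary is Theorem \ref{known}(1) with $2$ in place of $n-1$, for actions having a periodic point. The second says that in maximal rank no hypothesis is needed, so it includes the rationally connected case.

\begin{corollary}\label{CorB}
Let $X$ be a projective klt variety and $\Z^r\cong G\le\Aut(X)$ a group of positive entropy with $r\ge2$. Suppose that $G$ has a periodic point, but no periodic proper subvariety of positive dimension. Then $X$ is a torus quotient.
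\end{corollary}

\begin{corollary}\label{CorC}
Let $X$ be a normal projective variety of dimension $n\ge3$ and $\Z^{n-1}\cong G\le\Aut(X)$ a group of positive entropy. Then the conclusions of Theorem $\ref{ThA}$ hold.
\end{corollary}

\begin{remark}
(1) The bound $r\ge2$ is optimal. Wehler's $K3$ surface satisfies all the other hypotheses with $r=1$, and is not birational to the quotient of a torus (cf.~\cite[Remark 1.5]{Z13}). The product of two such surfaces shows that some irreducibility hypothesis is needed when $r=2$.

(2) We assume nothing on $K_X$ or on the dynamical degrees, and the action need not be hyperbolic in any sense. For example, let $k$ be a quadratic extension, with exactly one complex place, of a totally real cubic field. The units of relative norm one contain a group $G\cong\Z^2$, and each $g\ne 1$ in it generates $k$. For an elliptic curve $C$ without complex multiplication, $G$ acts on $\OO_k\otimes_\Z C\cong C^6$ as in Corollary \ref{CorB}. Every element of $G$ has equal second, third and fourth dynamical degrees.

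(3) We expect that (i) alone forces $X$ to be birational to a finite quotient of an abelian variety. We have not been able to prove this.
\end{remark}

The proofs in \cite{Z13, Z16} start from $n$ nef eigenvectors of $G$ with big sum, and observe that their products kill $c_1$ and $c_2$ because of the characters involved. In rank two we can count on only three nef eigenvectors. Their sum $L$ need not be big, and the characters do not force any vanishing. We replace this argument by four steps.

First, primitivity makes certain Seshadri constants as large as the volume allows (Lemmas \ref{fib} and \ref{large}). This is an equivariant form of the Seshadri fibrations of Nakamaye \cite{Na} and Hwang--Keum \cite{HK}, and rests on the differentiation lemma of \cite{EKL}; see also \cite{AI}.

Second, $K_X$ is pseudo-effective modulo periodic divisors (Lemma \ref{psef}). This is the central step, and it needs all three eigenvectors.

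Third, $K_X$ is supported on periodic divisors (Lemma \ref{K0}). Here we adapt the method of two-point jets on a $\PP^1$-bundle over $X\times X$ from the recent work on canonical non-vanishing (cf.~\cite{OA, Sur}). We prove what we need, and do not use abundance.

Fourth, $\Omega_X$ is flat enough to give an infinite linear representation of a fundamental group (Lemmas \ref{Omega} and \ref{pi1}). For this step and the conclusion we quote theorems from the preprints of Jinnouchi \cite{Ji} and Cadorel--Deng--Yamanoi \cite{CDY}.

\section{Proof of Theorem \ref{ThA}}

We shall deduce the results of the Introduction from the following statement.

\begin{theorem}\label{ThD}
Let $X$ be a normal projective variety of dimension $n$ and $\Z^r\cong G\le\Aut(X)$ a primitive group. Let $L_1,L_2,L_3\in\NS_\R(X)$ be non-zero nef classes with $g^*L_i=\chi_i(g)L_i$ for three distinct non-trivial characters $\chi_i$. Suppose that ${L_i}_{|Y}\equiv0$ for all $i$ and all $G$-periodic proper subvarieties $Y$. Then the conclusions of Theorem $\ref{ThA}$ hold.
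\end{theorem}

\begin{setup}{\bf Notation.}
We refer to \cite{La} for volumes, base loci and asymptotic multiplier ideals. A class and its pullbacks are denoted by the same letter. We write $\alpha\le\beta$ if $\beta-\alpha$ is pseudo-effective, and $u_\pm=\max(\pm u,0)$.

Let $\Theta$ be a product of nef classes and $V$ a subvariety. We write $\Theta\cdot V=0$ if $\Theta\cdot V$ has degree zero against an ample class, or if $\dim V<\deg\Theta$. Then all its intersections with divisors vanish, and $\Theta\cdot V'=0$ for every projective $V'$ mapping into $V$. If $\Theta$ has dimension $d$ and $P,P',P''$ are nef, then Siu's inequality \cite[Theorem 2.2.15]{La} gives, by approximation,
\begin{equation}\label{siu}
(P^d\Theta)\,(P'P''^{\,d-1}\Theta)\le d\,(P^{d-1}P'\Theta)\,(PP''^{\,d-1}\Theta).
\end{equation}
For a nef and big class $\alpha$, the augmented base locus $\Bp(\alpha)$ is the union of the subvarieties $V$ with $\alpha^{\dim V}\cdot V=0$ (cf.~\cite{ELMNP}).

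Let $\alpha$ be a big $\Q$-divisor on a smooth projective $d$-fold. Let $e(\alpha)$ be the supremum of the $s$ such that some multiple $k\alpha$ generates $ks$-jets at a general point. This is the moving Seshadri constant at a very general point \cite[\S 6]{ELMNP}. Let $w(\alpha)$ be the supremum of the multiplicities of effective divisors $D\sim_\Q\alpha$ at a very general point. Both functions are homogeneous, increasing and birationally invariant, and both extend continuously to the big cone. We have
$$e(\alpha)\le\vol(\alpha)^{1/d}\le w(\alpha)$$
(cf.~\cite{AI}). Also $e(\alpha)\le\alpha\cdot\Gamma$ for every curve $\Gamma$ through a very general point.

For a movable curve class $\gamma$, we denote by $\mu_\gamma(\cE)$ the {\it maximal} slope of a subsheaf of $\cE$ (cf.~\cite{GKP}). It is subadditive in $\gamma$.
\end{setup}

The first two lemmas do not involve entropy.

\begin{lemma}\label{fib}
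Let $\alpha$ be a big $\Q$-divisor on a smooth projective $d$-fold $V$. Let $S\subset\Aut(V)$ be a subset and $\Lambda\ge1$ an integer such that $\Lambda\alpha-g^*\alpha$ is big for all $g\in S$. Let $s>e(\alpha)$. Then $S$ preserves a rational fibration of $V$ with positive-dimensional fibres and with the following property. For very general $x$, every effective $D\sim_\Q\alpha$ has multiplicity at least $\mult_xD-d\Lambda^ds$ along the fibre through $x$.
\end{lemma}

\begin{proof}
Consider irreducible families of pointed irreducible curves $(\Gamma_\tau,x_\tau)$ such that $\tau\mapsto x_\tau$ is dominant. Call such a family $s$-{\it small} if, for very general $\tau$, every effective $D\sim_\Q\alpha$ with $\mult_{x_\tau}D>s$ contains $\Gamma_\tau$.

An $s$-small family exists. Otherwise, by the countability of the components of the Hilbert scheme, a very general $x$ is an isolated point of the intersection of finitely many such divisors with multiplicity $>s$ at $x$. Resolve, away from $x$, the base locus of the linear system which they span. The moving part is nef and has Seshadri constant at least $s$ at $x$. So $e(\alpha)\ge s$, a contradiction.

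Let $R_0\subset V\times V$ be the diagonal. Given $R_i$ and an $s$-small family, choose a component of $\{(x,\tau)\,;\,(x,x_\tau)\in R_i\}$ dominating both $R_i$ and the parameter space. Let $R_{i+1}\supset R_i$ be the closure of the corresponding union of the curves $\{x\}\times\Gamma_\tau$. Continue as long as some choice increases the dimension. After at most $d$ steps we stop at an irreducible $R$.

For general $(x,y)\in R$, the slice $R_x$ contains the general curves marked at $y$ of all $s$-small families. By induction on $i$ it contains $(R_i)_y$, and hence $R_y$. Since $R$ is irreducible and contains the diagonal, all components of $R_y$ pass through $y$, where $R_x$ is smooth of the same dimension. Thus $R_y$ is irreducible and $R_x=R_y$. So the $R_x$ are the fibres of a rational fibration $\varphi_s$, the finest one contracting all $s$-small families.

Let $\sigma(x,\cdot)$ be an algebraic family of sections of $k\alpha$ vanishing to order $\ge\mu$ at $x$, for $x$ in an open set. We claim that $\mult_{R_i}\sigma\ge\mu-iks$. This holds for $i=0$. If it holds for $i$, then every derivative of $\sigma$ in the variable $x$ of order $<\mu-(i+1)ks$ is a family of sections of $k\alpha$ with multiplicity $>ks$ along $R_i$. So this derivative vanishes on $R_{i+1}$. As $R_{i+1}$ dominates the second factor, such derivatives compute the multiplicity along it \cite[Proposition 2.3]{EKL}. The claim follows. Hence $\varphi_s$ has the required property, with $ds$ in place of $d\Lambda^ds$.

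For $g\in S$, the divisor $\Lambda\alpha-g^*\alpha$ is $\Q$-linearly equivalent to a fixed effective divisor. So $g$ takes $s$-small families to $\Lambda s$-small families. Therefore the fibres of $\varphi_{\Lambda s}$ contain those of $\varphi_s$, and also their images under $g$. Two consecutive fibrations among $\varphi_s,\varphi_{\Lambda s},\dots,\varphi_{\Lambda^ds}$ have fibres of the same dimension. They coincide, and are preserved by $S$.
\end{proof}

The next estimate is of Le Potier--Simpson type.

\begin{lemma}\label{h0}
Let $B$ be an ample $\Q$-divisor and $\cE$ a vector bundle on a smooth projective $n$-fold, with $\mu_{B^{n-1}}(\cE)<\theta B^n$ and $\theta\in\Q$. There is a constant $c_0$ such that
$$h^0(\cS\otimes J)\le\rank\cS\cdot\frac{B^n}{n!}\Big(\frac{J\cdot B^{n-1}}{B^n}+\ell\theta+c_0\Big)_+^n$$
for all $\ell\ge0$, all subsheaves $\cS\subset\cE^{\otimes\ell}$ and all line bundles $J$. The same inequality holds on a general reduction to characteristic $p$.
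\end{lemma}

\begin{proof}
By the Mehta--Ramanathan theorem, there are general $Y_a\in|b_aB|$, $1\le a<n$, such that the $\Q$-twisted bundle $\cE^*\langle\theta B\rangle$ is ample on the curve $\Gamma=\bigcap Y_a$. Complete the flag $Y_1\supset Y_1\cap Y_2\supset\cdots\supset\Gamma$ by a point. A non-zero section of $\cE^{\otimes\ell}\otimes J$ has successive vanishing orders $(o_1,\dots,o_n)$ along the flag, and a leading vector in the fibre over the point. Tensor powers of $\cE^*\langle\theta B\rangle_{|\Gamma}$ are nef, so
$$\sum_{a<n}b_ao_a+\frac{o_n}{B\cdot\Gamma}\le\frac{J\cdot B^{n-1}}{B^n}+\ell\theta.$$
Sections with the same orders and independent leading vectors are independent over the function field. Hence each vector of orders contributes at most $\rank\cS$ to $h^0(\cS\otimes J)$. Counting the lattice points of the simplex gives the bound, since $B\cdot\Gamma=B^n\prod b_a$.

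The flag and the ampleness persist on a general reduction, and tensor products of nef bundles are nef in every characteristic \cite{Ba}. So the same proof applies there.
\end{proof}

\begin{setup}
From here to \ref{pfD} we assume the hypotheses of Theorem \ref{ThD}. They pass to a $G$-equivariant resolution, so we take $X$ to be smooth. Fix a very ample divisor $H$ and a finite generating set $S$ of $G$. Set
$$K=K_X,\qquad D_\ep=K+\ep H,\qquad L=L_1+L_2+L_3.$$
Let $m_i\ge1$ be the largest integer with $L_i^{m_i}\ne0$, and set
$$m=m_1+m_2+m_3\ge3,\qquad c=n-m.$$
A {\it monomial} is a product of powers of $L_1,L_2,L_3$.
\end{setup}

\begin{lemma}\label{large}
\begin{itemize}
\item[(1)] If $\alpha$ and all $\Lambda\alpha-g^*\alpha$ $(g\in S)$ are big classes on $X$, then $w(\alpha)\le n\Lambda^ne(\alpha)$.
\item[(2)] $e(H+TL_i)\to\infty$ as $T\to\infty$. In particular, $X$ is not covered by curves of $L_i$-degree zero.
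\item[(3)] For every $\ep>0$, the class $D_\ep+TL_i$ is big for $T\gg0$.
\item[(4)] Let $X'\to X$ be a smooth projective birational model, $\gamma$ a movable class and $\alpha$ a big class on $X'$. Then
$$\mu_\gamma(\Omega_{X'})\le\big(K_{X'}\cdot\gamma+2(n-1)\,\alpha\cdot\gamma/e(\alpha)\big)_+.$$
If $L_i\cdot\gamma=0$ for some $i$, then $\mu_\gamma(\Omega_{X'})\le(K_{X'}\cdot\gamma)_+$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1) we may assume that $\alpha$ is rational. By primitivity, the only fibre in Lemma \ref{fib} is $X$, along which a divisor has multiplicity zero. This gives (1). It applies to $H+TL_i$ with $\Lambda$ independent of $T$, and $\vol(H+TL_i)\to\infty$. This gives (2).

Let $\cF\subset T_{X'}$ be a foliation of rank $f$, and suppose that a line bundle $J$ generates $k$-jets at a general point. Outside codimension two, the $k$-jets of $J$ along the leaves form a vector bundle with graded pieces $\Sym^j\cF^*\otimes J$, $0\le j\le k$. It is generically generated by sections. So its determinant, a positive multiple of $J+\frac{k}{f+1}K_\cF$, is effective. In the limit we obtain
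$$K_\cF+(f+1)\,\alpha/e(\alpha)\ge0.$$
The case $\cF=T_X$, together with (2), proves (3).

If $\mu_\gamma(T_{X'})>0$, then the maximal destabilizing subsheaf is a foliation (cf.~\cite{CP}). Hence $\mu_\gamma(T_{X'})\le2\alpha\cdot\gamma/e(\alpha)$ in any case. Applying this to the annihilator of a subsheaf of $\Omega_{X'}$ proves the first part of (4). For the second part take $\alpha=H+TL_i$ and let $T\to\infty$.
\end{proof}

The argument for the next lemma is taken from \cite{DS}.

\begin{lemma}\label{mono}
$\Theta_0:=L_1^{m_1}L_2^{m_2}L_3^{m_3}\ne0$. Every monomial $\Theta$ of degree $\ge m-2$ satisfies $\Theta\cdot L_i=0$ for some $i$.
\end{lemma}

\begin{proof}
In a monomial of degree $\ge m-2$, the exponent of some $L_i$ is at least $m_i$. This is the second assertion.

For the first, by induction on the degree, it suffices to exclude $\Theta L_i\ne0$, $\Theta L_j\ne0$, $\Theta L_iL_j=0$ with $i\ne j$. In that situation consider the positive ratio
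$$(\Theta L_iH_1\cdots H_k)/(\Theta L_jH_1\cdots H_k)$$
for ample classes $H_1,\dots,H_k$, where $k=n-1-\deg\Theta\ge0$. By the Hodge index theorem on $\Theta H_1\cdots H_{k-1}$, it does not depend on $H_k$. By symmetry it is constant. Replacing each $H_a$ by $g^*H_a$ gives $\chi_i=\chi_j$, a contradiction.
\end{proof}

The following lemma converts the hypothesis on periodic subvarieties into control of base loci.

\begin{lemma}\label{base}
Let $W$ be $X$ or $\PP(\Omega_X)$, with a very ample divisor $H_W$ and a $G$-invariant rational class $D$. Let $L'$ be $0$ or one of the $L_i$, and let $\Theta$ be a monomial of positive degree with $\Theta\cdot L'=0$. Suppose that $D+\ep H_W+TL'$ is big for every $\ep>0$ and $T\gg0$, and that
$$\sigma(V):=\sup_{\ep>0}\ \inf_T\ \ord_V\|D+\ep H_W+TL'\|$$
vanishes for every subvariety $V\subsetneq W$ dominating $X$.

Then for every $\ep>0$ there is a $T$ such that $D+\ep H_W+TL'$ is the sum of an ample class and a $\Q$-divisor whose stable base locus $Z$ satisfies $\Theta\cdot Z=0$. In particular, on a smooth birational model of $W$,
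\begin{equation}\label{PN}
D+\ep H_W+TL'\equiv P+N,\qquad\Theta\cdot N=0,
\end{equation}
with $P$ ample and $N$ an effective $\Q$-divisor with simple normal crossings.
\end{lemma}

\begin{proof}
Given $\ep\in(0,1)$ and an integer $\ell>0$, choose rational classes $\alpha_T$, for large integers $T$, such that
$$\alpha_{T+1}-\alpha_T,\qquad\alpha_T-(D+\tfrac\ep2H_W+TL'),\qquad(D+\ep H_W+TL')-\alpha_T$$
are ample. The multiplier ideals $\mathcal J(\|\ell\alpha_T\|)$ increase with $T$, so they are equal to one ideal $\mathcal J$ for $T\gg0$. Let $Z$ be its zero locus. Every component $V$ of $Z$ has $\sigma(V)\ge1/\ell$. Conversely, $V\subset Z$ if $\ell\ord_V\|D+\ep H_W+TL'\|\ge\dim W$ for all $T$.

By Nadel vanishing and Castelnuovo--Mumford regularity, $\mathcal J\otimes J$ is globally generated for every line bundle $J$ such that $J-\ell\alpha_T-K_W-(\dim W)H_W$ is ample. Take $\ell$ large compared with $1/\ep$. We see that the lemma follows, with $2\ep$ for $\ep$, once we know that
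$$\sigma(V)>0\ \Longrightarrow\ \Theta\cdot V=0.$$

Let $V$ be a counterexample of maximal dimension, and fix $\ell>\dim W/\sigma(V)$. Since $g^*H_W$ and $H_W$ are both ample, $\sigma(gV)=\sigma(V)$ for $g\in G$. Thus any finitely many distinct translates $V_1,\dots,V_k$ of $V$ lie in $Z$ when $\ep$ is small. By the maximality of $\dim V$, they are components of $Z$.

We may take $J\equiv\ell TL'+Q$, where $Q-H_W$ is ample and $Q$ lies in a bounded set depending only on $\ell$. Put $d=\dim V-\deg\Theta$. As $Z$ is cut out by members of $|J|$, B\'ezout's inequality gives
$$\sum_a\Theta\cdot V_a\cdot H_W^d\le\sum_a\Theta\cdot V_a\cdot J^d\le\Theta\cdot J^{\dim W-\deg\Theta}=\Theta\cdot Q^{\dim W-\deg\Theta}.$$
The right side is bounded independently of $k$.

If the orbit of $V$ were infinite, there would be a $g\in G$ with all $g^jV$ ($j\in\Z$) distinct. The positive numbers $\Theta\cdot g^jV\cdot H_W^d$ would then tend to $0$ as $j\to+\infty$ and as $j\to-\infty$. This is impossible for a matrix coefficient of the powers of an invertible matrix. So $V$ is $G$-periodic. It does not dominate $X$, since $\sigma(V)>0$. Hence all $L_i$ are numerically trivial on it, and $\Theta\cdot V=0$. This is a contradiction.
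\end{proof}

By Lemma \ref{large}(3), Lemma \ref{base} applies to $W=X$, $D=K$ and $L'=L_i$. In any intersection with $\Theta$, the class $P$ of \eqref{PN} may then be replaced by $D_\ep$.

\begin{lemma}\label{ratio}
Set $v_j(\ep)=D_\ep^{n-j}\cdot L^j$. There is a constant $C$ such that $v_m(\ep)>0$ and $0\le v_{m-1}(\ep)\le C\ep\,v_m(\ep)$ for all small $\ep>0$.
\end{lemma}

\begin{proof}
Using \eqref{PN} for $\ep/2$, we get $D_\ep^c\Theta_0=(P+\frac\ep2H)^c\Theta_0>0$. So $v_m(\ep)>0$.

Let $\Theta$ be a non-zero monomial of degree $m-1$. Then $\Theta L_j=\Theta_0$ for one $j$, and $\Theta L_i=0$ for $i\ne j$. By \eqref{PN}, the rational function $a(\ep)=D_\ep^{c+1}\Theta/D_\ep^c\Theta_0$ is non-negative. Apply \eqref{siu} with $P'=L_j$ and $P''=g^*H$:
$$a(\ep)\,\big(\Theta_0\cdot(g^*H)^c\big)\le(c+1)\,\big(D_\ep\cdot\Theta\cdot(g^*H)^c\big).$$
Let $\ep\to0$ and use $g^*K=K$. Then $a_0=\lim a(\ep)$ satisfies
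$$a_0\,\chi_j(g)^{-1}\,(\Theta_0\cdot H^c)\le(c+1)\,(K\cdot\Theta\cdot H^c)\qquad(g\in G).$$
Since $\chi_j$ is unbounded, $a_0=0$. Hence $a(\ep)=O(\ep)$. Now sum over $\Theta$.
\end{proof}

In Lemmas \ref{null}--\ref{pi1} we assume in addition that $h^1(X,\OO_X)=0$.

\begin{lemma}\label{null}
There are only finitely many $G$-periodic prime divisors on $X$. Denote their sum by $E$. Let $3\le k\le m$, and let $Y$ be the intersection of $n-k$ very general members of $|2H|$. Then $L_{|Y}$ is nef and big, and every prime divisor $R\subset Y$ with $L^{k-1}\cdot R=0$ is contained in $E$.
\end{lemma}

\begin{proof}
The bigness follows from Lemma \ref{mono}. Call an effective divisor $R$ on a smooth $k$-dimensional complete intersection {\it null} if $L^{k-1}\cdot R=0$. The null prime divisors lie in the augmented base locus, so they are finite in number. Hence a null divisor is the only member of its linear system.

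Cutting down to dimension $m$, we see that only finitely many prime divisors of $X$ are killed by $L^{m-1}$. They are permuted by $G$. So they are exactly the periodic ones.

We may now assume that $k<n$. By the Lefschetz theorem, $\OO_Y(R)=J_{|Y}$ with $J\in\Pic X$. Since $\Pic X$ is countable and $Y$ is very general, semicontinuity shows that $J$ has a non-zero section on every complete intersection of the same type. Take $\bigcap_a(H_a+H_a')$ with very general $H_a,H_a'\in|H|$. It is a union of $2^{n-k}$ linear sections, and neighbouring ones meet along a divisor which is not null. So the section vanishes identically on none of them.

Thus $J$ has a unique divisor $R(H_1,\dots,H_{n-k})$ on a very general linear section $\bigcap H_a$, and its trace on $H_a\cap H_a'$ is unchanged when $H_a$ is replaced by $H_a'$. Consider the divisor swept out by the $R(H_1,\dots,H_{n-k})$ in the incidence variety
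$$\{(x,H_1,\dots,H_{n-k})\,;\,x\in\textstyle\bigcap H_a\}.$$
We have just seen that, for each $a$, it is stable under moving $H_a$ among the hyperplanes through $x$. So it is the preimage of a divisor of $X$. By the theorems of Bertini and Lefschetz, $J=\OO_X(R')$ for an effective divisor $R'$. Since $L^{k-1}\cdot R'=0$, it is supported on $E$. Finally $R=R'_{|Y}$, by uniqueness.
\end{proof}

For the next lemma we produce sections on a thickened intersection of $m-2$ reducible hypersurfaces, and then extend them to $X$. On each component, Lemma \ref{mono} provides an $L_i$ which makes $K$ almost nef at no cost.

\begin{lemma}\label{psef}
$K+aE$ is pseudo-effective for some integer $a\ge0$.
\end{lemma}

\begin{proof}
{\it Step} 1. We construct a smooth birational model $\nu:X_1\to X$, a morphism $f:X_1\to\PP^c$ and an effective $\Q$-divisor $E_0$, such that $L-E_0$ is $f$-ample and $\nu_*E_0$ is supported on $E$.

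If $c=0$, set $X_0=X$. Otherwise let $X_0$ be the blowup of the base locus $Y^-$ of a very general $c$-dimensional subsystem of $|2H|$. Let $f:X_0\to\PP^c$ be the resulting morphism and $h=f^*\OO(1)$. Every component of a fibre meets the smooth connected variety $Y^-$, along which the fibre is smooth of dimension $m$. So all fibres are irreducible of dimension $m$.

The class $L+h$ is nef and big. A prime divisor $R\subset\Bp(L+h)$ satisfies $(L+h)^{n-1}\cdot R=0$. It is not the preimage of a hypersurface, because $L^mh^c>0$. So it dominates $\PP^c$, and its image in $X$ lies in $E$ by Lemma \ref{null}. It remains to write $L+h$, on a blowup $X_1$ of $X_0$, as an ample class plus an effective $\Q$-divisor $E_0$ lying over $\Bp(L+h)$.

\smallskip
{\it Step} 2. Fix an integer $s\ge2$ such that $(s-1)(L-E_0)-D_\ep$ is $f$-ample for all $\ep\in[0,1]$, and set $E_1=(s-1)E_0$. Let $t,\ep\in(0,1)$ be rational. For each $I=(i_1,\dots,i_{m-2})\in\{1,2,3\}^{m-2}$, put $\Theta_I=\prod L_{i_a}$. Choose an $i$ with $\Theta_IL_i=0$, and a model $X_I$ carrying a decomposition
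$$D_\ep+TL_i\equiv P+N,\qquad\Theta_I\cdot N=0,$$
as in \eqref{PN}. Next choose $\Q$-divisors $L_j'$ with $L_j'-L_j$ ample and small. Set
$$L'=L_1'+L_2'+L_3',\qquad D=D_\ep+tL'.$$

Take $b$ with all $bL_j'$ very ample, and general sections $\sigma_{aj}$ of $bL_j'$ for $1\le a\le m-2$. For large and divisible $k$, let $Y_k\subset X_1$ be the complete intersection
$$(\sigma_{a1}\sigma_{a2}\sigma_{a3})^{ks/b}=0\qquad(1\le a\le m-2).$$
For $j\ge1$ the class $jsL'-D-E_1$ is $f$-ample. By Serre duality and relative Serre vanishing, $k(D+E_1-jsL')$ has no cohomology in degrees $<m$, for $1\le j\le m-2$. So, by the Koszul complex, the sections of $k(D+E_1)$ on $Y_k$ extend to $X_1$. As $Y_k$ is Cohen--Macaulay and has no component in $E_1$, we get
\begin{equation}\label{ext}
h^0(X_1,k(D+E_1))\ge h^0(Y_k,kD).
\end{equation}

\smallskip
{\it Step} 3. Put $\chi^1=h^0-h^1$. It is superadditive in short exact sequences. Let $Y_I=\{\sigma_{ai_a}=0\text{ for all }a\}$, a smooth variety of dimension $d=c+2$. The sheaf $\OO_{Y_k}(kD)$ has a filtration whose graded pieces are line bundles on the $Y_I$, one for each $I$ and each vector $(j_a)$ with $0\le j_a<ks/b$. Up to a twist from a fixed finite set, this line bundle is
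$$k(D_\ep+uL'),\qquad u=t-\tfrac bk\textstyle\sum j_a.$$
We claim that, for $k\gg0$, its $\chi^1$ is at least
\begin{equation}\label{piece}
\frac{k^db^{m-2}}{d!}\Big(u_+^2\,D_\ep^cL^2\Theta_I-d\,u_-\,D_\ep^{c+1}L\Theta_I-\eta\Big),
\end{equation}
where $\eta$ is independent of $u$ and tends to $0$ as $L_j'\to L_j$.

We may compute the cohomology on the smooth birational model of $Y_I$ in $X_I$. There we write $D_\ep+uL'=P_1-P_2+N$, with the nef $\Q$-divisors
$$P_1=P+T(L_i'-L_i)+u_+L',\qquad P_2=TL_i'+u_-L'.$$
The algebraic Morse inequalities \cite{An} say that, for nef $P_1,P_2$ on a smooth $d$-fold,
\begin{align*}
\chi^1(kP_1-kP_2)&\ge\tfrac{k^d}{d!}\,(P_1^d-d\,P_1^{d-1}P_2)-o(k^d),\\
h^1(kP_1-kP_2)&\le\tfrac{k^d}{d!}\,d\,P_1^{d-1}P_2+o(k^d).
\end{align*}
They are uniform for classes in a bounded set, because a twist by a fixed line bundle changes each $h^q$ by $O(k^{d-1})$ (cf.~\cite{Ku}).

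As $L_j'\to L_j$, the number $(P_1^d-dP_1^{d-1}P_2)\cdot Y_I/b^{m-2}$ tends to $(P+uL)^d\Theta_I$ if $u\ge0$, and to $P^d\Theta_I-du_-P^{d-1}L\Theta_I$ if $u<0$. Here we used $\Theta_IL_i=0$. So $kP_1-kP_2$ satisfies the bound \eqref{piece}.

Now add $kN$, one prime component $N_0$ at a time. Each of these $O(k)$ steps lowers $\chi^1$ by at most the $h^1$ of a line bundle on $N_0\cap Y_I$. This is at most $Ck^{d-1}\deg(N_0\cap Y_I)+o(k^{d-1})$, with $C$ independent of the $L_j'$. Since $\Theta_I\cdot N_0=0$, the ratio $\deg(N_0\cap Y_I)/b^{m-2}$ tends to $0$ as $L_j'\to L_j$. This proves the claim.

Sum \eqref{piece} over all the pieces, noting that $\sum_I\Theta_I=L^{m-2}$. The sum over $(j_a)$ is a Riemann sum on $[0,s]^{m-2}$, and we obtain
$$\liminf_k k^{-n}h^0(Y_k,kD)\ge C_1t^mv_m(\ep)-C_2v_{m-1}(\ep)-C_3\eta,$$
with $C_1,C_2,C_3>0$ depending only on $n$, $m$ and $s$. Given $t$, Lemma \ref{ratio} shows that the right side is positive if first $\ep$, and then $\eta$, is small. By \eqref{ext}, $K+\ep H+tL'+\nu_*E_1\ge0$. The divisor $E_1$ is fixed, so the lemma follows in the limit.
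\end{proof}

\begin{lemma}\label{K0}
$K$ is $\Q$-linearly equivalent to a divisor supported on $E$. In particular, every intersection number containing the factor $K\cdot L_i$ vanishes.
\end{lemma}

\begin{proof}
Set $\Delta=K+2aE$. This class is $G$-invariant, and $\Delta\pm K\ge0$. Let $t>0$ be a small rational number and $\ep=t^2$. In this proof, $C$ and $\Lambda$ stand for constants independent of $t$, and of the parameters $\delta$ and $p$ below.

\smallskip
{\it Step} 1. By Lemma \ref{base} with $L'=0$ and $\Theta=L_i$, the stable base locus of $\Delta+\ep H$ is killed by every $L_i$. Resolve the base ideal of a high multiple by $\nu:X'\to X$. Then $\Delta+\ep H=P+N$ with $P$ nef and big and $N$ effective, and $L$ kills both $N$ and $K_{X'/X}$. By the orthogonality estimate \cite[Theorem 4.1]{BDPP}, we may assume that
$$N\cdot P^{n-1}\le\ep\,t^mv_m(\ep).$$
The numbers $s_j=P^{n-j}L^j$ are log-concave in $j$, and $s_j=v_j(\ep)$ for $j\ge1$. So Lemma \ref{ratio} gives $s_j\le C\ep^{m-j}s_m$ for $0\le j\le m$. Put
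$$B_0=P+tL,\qquad\alpha_0=\Delta+\ep H+tL=B_0+N.$$
Then $t^ms_m\le B_0^n\le Ct^ms_m$ and $\alpha_0\cdot B_0^{n-1}\le2B_0^n$.

Expand $B_0^{n-1}$ as a sum of classes $\gamma=t^jP^{n-1-j}\Theta$, with $\Theta$ a monomial of degree $j$. If $j\ge m-2$, then Lemmas \ref{mono} and \ref{large}(4) give
$$\mu_\gamma(\nu^*\Omega_X)\le(K_{X'}\cdot\gamma)_+=(K\cdot\gamma)_+\le\alpha_0\cdot\gamma\le2B_0^n.$$
If $j<m-2$, we embed $\Omega_X$ in a sum of copies of a multiple of $H$, and get
$$\mu_\gamma(\nu^*\Omega_X)\le C\,H\cdot\gamma\le C\ep^{-1}(P+N)\cdot\gamma\le Ct^ms_m.$$

Add small ample classes to $\alpha_0$ and $B_0$, so as to obtain a $\Q$-divisor $\alpha$ on $X$ and an ample $\Q$-divisor $B$ on $X'$. With $v=\vol(\alpha)\ge B_0^n$, we have
\begin{equation}\label{slope}
B^n\le2v,\qquad\alpha\cdot B^{n-1}\le3B^n,\qquad\mu_{B^{n-1}}(\nu^*\Omega_X)<CB^n.
\end{equation}
The classes $\alpha\pm K$ and $\Lambda\alpha-g^*\alpha$ $(g\in S)$ are big. Lemma \ref{h0} with $\ell=0$ gives $v\le3^nB^n$, so $v\to0$ as $t\to0$.

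\smallskip
{\it Step} 2. Fix a small $\delta>0$, and put
$$q=\lfloor\delta v^{-1/n}\rfloor,\qquad Q=3q\alpha.$$
Then $q\to\infty$ as $t\to0$. Using Lemma \ref{large}(1), we have
\begin{equation}\label{width}
w(2Q)\le C\delta<\tfrac12,\qquad q\alpha\le Q\pm uK\le2Q\quad(0\le u\le2q).
\end{equation}
Superscripts $(1)$, $(2)$ will denote pullbacks from the factors of $X\times X$. Let
$$Z=\PP\big(\OO\oplus\OO(K^{(1)}-K^{(2)})\big)\to X\times X,\qquad M=Q^{(1)}+Q^{(2)}+q\,\OO_Z(1).$$
With $\tau$ a fibre coordinate,
$$H^0(Z,kM)=\bigoplus_{j=0}^{kq}H^0(X,kQ+jK)\otimes H^0(X,kQ-jK)\,\tau^j.$$
Hence $\vol(M)\ge q\,(q^nv)^2$, which tends to $\infty$ as $t\to0$.

\begin{claim}\label{frob}
If $\delta$ is small enough, independently of $t$, then $e(M)\le2n+2$.
\end{claim}

Suppose that $kM$ generates $(2n+2)k$-jets at a general point $z=(x,y,\tau_0)$. Let $y_0\in X$ be very general, and $E_{y_0}$ the exceptional divisor of its blowup. By \eqref{width}, $2Q-\frac12E_{y_0}$ is not pseudo-effective. By \cite{BDPP}, it is negative on a class $\gamma_0$ which is the image of a complete intersection of very ample divisors on a birational model. So
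\begin{equation}\label{neg}
(\lambda Q+uK-\tfrac12E_{y_0})\cdot\gamma_0<0\qquad(0\le\lambda\le1,\ 0\le u\le2q).
\end{equation}
Spread out all these data, and pass to a general reduction over an algebraically closed field $\kappa$ of large characteristic $p$. The class $\gamma_0$ is still non-negative on effective divisors.

Put $k'=\lfloor p/k\rfloor k$ and $J=k'Q$. Multiplying sections, we see that $k'M$ generates jets of order $(2n+2)k'\ge(2n+1)(p-1)$ at $z$. So its sections surject onto
$$\OO_z/\mathfrak m_z^{[p]}=\OO_x/\mathfrak m_x^{[p]}\otimes\OO_y/\mathfrak m_y^{[p]}\otimes\kappa[\tau]/(\tau^p-\tau_0^p).$$
This map respects the degree in $\tau$ modulo $p$. Let $\cV=\Fr_*\OO_X(J)$ be the Frobenius pushforward, a bundle of rank $p^n$. The surjectivity in degree zero says that the sections of the bundles
$$\cV(iK)\boxtimes\cV(-iK)\qquad(0\le i\le q)$$
together span the fibre of $\cV\boxtimes\cV$ at $(x,y)$. Choose $p^{2n}$ of them which form a basis. They define a generically bijective map
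$$\Psi:\bigoplus_{a=1}^{p^{2n}}\OO(-i_aK)\boxtimes\OO(i_aK)\longrightarrow\cV\boxtimes\cV.$$
On the diagonal the source is trivial. So at every point of the diagonal, $\Psi$ has rank at most $h^0(\cV\otimes\cV)=h^0(\Fr^*\cV\otimes J)$.

By \cite[Theorem 3.7, Lemma 4.2]{Su}, $\Fr^*\cV$ has a filtration with graded pieces $\mathcal T^\ell\otimes J$, where $\mathcal T^\ell$ is a subbundle of $\Omega_X^{\otimes\ell}$ and $0\le\ell\le n(p-1)$, and
$$c_1(\cV)\equiv p^{n-1}\big(J+\tfrac{p-1}2K\big).$$
Apply Lemma \ref{h0} on $X'$ to the sheaves $\mathcal T^\ell\otimes J^{\otimes2}$. By \eqref{slope}, for large $p$ and small $\delta$,
$$h^0(\cV\otimes\cV)\le p^n\cdot v\,(Cpq)^n\le(C\delta)^np^{2n}\le p^{2n}/2.$$
Therefore $\det\Psi$ vanishes to order at least $p^{2n}/2$ along the diagonal.

Restrict $\det\Psi$ to $X\times\{y'\}$ with $y'$ general, and specialize $y'$ to $y_0$. We get an effective divisor with multiplicity at least $p^{2n}/2$ at $y_0$ and with class $p^{2n}(\lambda Q+uK)$, where
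$$\lambda=k'/p\le1,\qquad 0\le u=\tfrac{p-1}{2p}+p^{-2n}\textstyle\sum i_a\le2q.$$
This contradicts \eqref{neg}, and proves Claim \ref{frob}.

\smallskip
{\it Step} 3. The group $G\times G\times\C^*$ acts on $Z$ and fixes the effective class $\OO_Z(1)$. Apply Lemma \ref{fib} to $M$, with $\C^*$ and the generators of $G\times G$. By Claim \ref{frob} we get an invariant fibration $\varphi$ of $Z$, such that every effective $D\sim_\Q M$ has multiplicity at least $\mult_zD-C$ along the fibre through a very general $z$.

The multiplicity of $D$ along the orbit $\C^*z$ is at most $2w(2Q)<1$, by the description of $H^0(Z,kM)$. If the fibres of $\varphi$ contained these orbits, we would get $w(M)\le C+1$. This is false for small $t$, because $\vol(M)\to\infty$. So for small $t$ the fibres of $\varphi$ map generically finitely onto the leaves of a $G\times G$-invariant foliation $\cF$ on $X\times X$. It has algebraic leaves, of some dimension $d>0$.

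Suppose that both projections are generically finite on the closure $Y$ of a general leaf. The cohomology class of $Y$ is fixed by $G\times1$, and $\chi_1\ne1$. Hence $L_1^{(1)}\cdot(H^{(2)})^{d-1}\cdot Y=0$. The first projections of the curves $(H^{(2)})^{d-1}\cdot Y$ then cover $X$ and have $L_1$-degree zero. This contradicts Lemma \ref{large}(2).

So, exchanging the factors if necessary, $\cF$ induces on a general $X\times\{y\}$ a non-zero $G$-invariant foliation with algebraic leaves. By primitivity it is all of $T_X$. Thus $\varphi$ induces a $G\times\C^*$-equivariant rational map from the total space of $K$ to a curve, on which $\C^*$ acts non-trivially. This curve is $\PP^1$, with a coordinate which is homogeneous of non-zero degree and which $G$ multiplies by constants. The coordinate is a rational section of a non-zero multiple of $K$. Its divisor is $G$-stable, hence supported on $E$.
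\end{proof}

\begin{lemma}\label{Omega}
Let $Y$ be the intersection of $c$ very general members of $|2H|$. Then ${\Omega_X}_{|Y}$ is semistable of slope zero with respect to $L^{m-1}$, and $c_2(X)\cdot L^{m-2}\cdot Y\le0$.
\end{lemma}

\begin{proof}
Let $\xi=\OO(1)$ on the bundle $W=\PP(\Omega_X)$ of quotients, and $H_W=\xi+3H$. We first check the hypotheses of Lemma \ref{base} for $D=\xi$ and $L'=L_i$.

Fix $\ep>0$ and a large integer $b$. Let $\eta=2/e(H+TL_i)$, which tends to $0$ as $T\to\infty$. Let $\beta$ be a $\Q$-divisor exceeding $\eta(H+TL_i)$ by a very small ample class. Then $e(\beta)>1$ and $\beta^n>1$. By Lemma \ref{K0}, $K\cdot\beta^{n-1}<1$ for large $T$. So $\mu_{\beta^{n-1}}(\Omega_X)<2n\beta^n$, by Lemma \ref{large}(4).

For divisible $k$, the bundle of $k$-jets of $k\beta$ is generically generated by sections. So it contains a trivial subsheaf of the same rank $\binom{k+n}n$. Twisting by $bk\beta$, we get
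$$\sum_{j=0}^kh^0\big(\Sym^j\Omega_X\otimes(b+1)k\beta\big)\ge\binom{k+n}n\,h^0(bk\beta).$$
Let $r_j$ be the rank of the subsheaf generated by the sections in the $j$-th term. By Lemma \ref{h0}, this term is at most $r_j\beta^n((b+1+2n)k+c_0)^n/n!$. Hence $\sum r_j\ge(1-C/b)\binom{k+n}n$ for $k\gg0$, with $C$ depending only on $n$. So some $j\in[k/2,k]$ has
$$r_j\ge(1-2C/b)\rank\Sym^j\Omega_X.$$

The system $|j\xi+(b+1)k\beta|$ therefore cuts out, on a general fibre $\PP^{n-1}$, a linear system of relative codimension at most $2C/b$. Such a system has multiplicity at most $C'b^{-1/(n-1)}j$ at every point, with $C'$ depending only on $n$. Take $T$ so large that $\ep H_W-2(b+1)\eta H$ is ample. Then, for $T'\gg0$, the class $\xi+\ep H_W+T'L_i$ is big and has asymptotic order at most $C'b^{-1/(n-1)}$ along each subvariety dominating $X$. As $b$ is arbitrary, Lemma \ref{base} applies.

Let $\Theta$ be a monomial of degree $m-2$. By Lemma \ref{mono} and \eqref{PN}, $(\xi+\ep H_W)^{n+1}\cdot\Theta\cdot H^c\ge0$. Letting $\ep\to0$ gives $(K^2-c_2(X))\cdot\Theta\cdot H^c\ge0$. With Lemma \ref{K0}, this is the inequality for $c_2$.

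Finally apply Lemma \ref{base} with $\Theta=L_i^{m_i}$. The base locus obtained does not dominate $X$. So for every $\ep>0$ there is a $T$ such that $\Omega_X\langle\ep H+TL_i\rangle$ is nef on all curves not contained in some proper closed subset of $X$. Let $\mathcal Q$ be a torsion-free quotient of ${\Omega_X}_{|Y}$, and $\Theta$ a monomial of degree $m-1$. Choose $i$ with $\Theta L_i=0$, and approximate $\Theta\cdot Y$ by multiples of general complete intersection curves. Letting $\ep\to0$, we get $c_1(\mathcal Q)\cdot\Theta\ge0$. As $K\cdot L^{m-1}\cdot Y=0$, the semistability follows.
\end{proof}

We shall use the following two results.
\begin{itemize}
\item[(A)] \cite[Theorem C]{Ji} Let $\alpha$ be a nef and big real class on a smooth projective $m$-fold, and $\cG$ an $\alpha^{m-1}$-polystable reflexive sheaf of rank $f$. If $(2fc_2(\cG)-(f-1)c_1(\cG)^2)\cdot\alpha^{m-2}\le0$, then $\cG$ is locally free and projectively flat outside $\Bp(\alpha)$.
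\item[(B)] \cite[Theorem 1.3]{SS} A holomorphic $1$-form on a punctured neighbourhood of a normal isolated singularity of dimension $\ge3$ extends holomorphically to a resolution.
\end{itemize}

\begin{lemma}\label{pi1}
The fundamental group of $U=X\setminus E$ has a complex linear representation with infinite image.
\end{lemma}

\begin{proof}
Take $Y$ as in Lemma \ref{Omega}, and a Jordan--H\"older filtration of ${\Omega_X}_{|Y}$ (cf.~\cite{GKP}) with first step $\cG_1$. Let $\cG$ be the direct sum of $\OO_Y$ and the reflexive hulls of the graded pieces. It is polystable, $c_1(\cG)=K_{|Y}$, and
$$c_2(\cG)\cdot L^{m-2}\le c_2(X)\cdot L^{m-2}\cdot Y\le0.$$
By Lemma \ref{K0} and (A), $\mathcal End(\cG)$ is flat on $Y^\circ=Y\setminus\Bp(L_{|Y})$. By Lemma \ref{null}, the complement of $Y^\circ$ in $Y\cap U$ has codimension at least two. So $\pi_1(Y^\circ)=\pi_1(U)$, by the Lefschetz theorem for quasi-projective varieties \cite{GM}.

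We may assume that the monodromy is finite. Let $U'\to U$ be the finite \'etale cover which kills it. Over $Y^\circ$, the pullback of the direct summand $\cG_1=\mathcal Hom(\OO_Y,\cG_1)$ of $\mathcal End(\cG)$ is generated by holomorphic sections. By Hartogs' theorem, $\Omega_X$ acquires a non-zero holomorphic section $\vartheta$ on the preimage of $Y\cap U$.

Cut $Y$ down to a threefold $V$ by very general members of $|2H|$. Then $\vartheta$ remains non-zero over $V$. By Lemma \ref{null}, $\Sigma=\Bp(L_{|V})$ consists of $V\cap E$ and of curves of $L$-degree zero. So $L_{|\Sigma}\equiv0$. On a modification of $V$ centred in $\Sigma$, write $L$ as an ample class plus an effective $\Q$-divisor $N$ whose support is the preimage of $\Sigma$. Then $-N$ is ample on its support. By Grauert's criterion \cite{Gr}, this support can be contracted to points.

Let $V'$ be the preimage of $V\setminus\Sigma$ in $U'$. It is connected and $\pi_1(V')=\pi_1(U')$, again by Lefschetz. By the Grauert--Remmert extension theorem for finite covers, $V'$ is the complement of a finite set in a normal compact Moishezon threefold $\overline{V'}$. In particular, holomorphic functions on $V'$ are constant. So the conormal bundle of $V$, a sum of copies of $\OO(-2H)$, has no non-zero section over $V'$.

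Hence $\vartheta$ induces a non-zero holomorphic $1$-form on $V'$. By (B), it extends to a projective resolution of $\overline{V'}$. Thus $b_1(V')>0$, and $\pi_1(U')$ has a character of infinite order. The induced representation of $\pi_1(U)$ has infinite image.
\end{proof}

\begin{setup}\label{pfD}
{\bf Proof of Theorem \ref{ThD}}
\end{setup}

We first find a generically finite Galois cover $X'\to X$, with group $F$, such that $X'$ is smooth and projective, $b_1(X')>0$, and an extension $\widetilde G$ of $G$ by $F$ acts on $X'$. If $h^1(X,\OO_X)>0$, take $X'=X$.

Otherwise consider Campana's core map \cite{Ca} of an equivariant log smooth compactification of $U$. It is canonical, hence $G$-equivariant. By primitivity, $U$ is special or of log general type. In the second case $G$ fixes a big class, which is impossible because $\chi_1$ is unbounded. So $U$ is special.

By \cite[Theorem A]{CDY}, every complex linear representation of the fundamental group of a special smooth quasi-projective variety has virtually nilpotent image. Together with Lemma \ref{pi1}, this gives a finite \'etale cover $U'\to U$ with $b_1(U')>0$. We may assume that it corresponds to a characteristic subgroup, so that the elements of $G$ lift. Let $X'$ be an equivariant resolution of the normalization of $X$ in $U'$.

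The prime divisors in $X'\setminus U'$ are killed by $L$. They are numerically independent. Indeed, let $D_1\equiv D_2$ be effective combinations of them without common components, and let $H'$ be ample. Then $D_1^2H'^{\,n-2}\ge0$, $D_1LH'^{\,n-2}=0$ and $L^2H'^{\,n-2}>0$, so $D_1=D_2=0$ by the Hodge index theorem. The residue sequence now gives $b_1(X')=b_1(U')>0$.

Every $\widetilde G$-equivariant fibration of $X'$ descends to $X$, so $\widetilde G$ is primitive. Hence the Albanese map $\pi:X'\to A$ is generically finite onto its image, and $\kappa(X')\ge0$. The Iitaka fibration is equivariant, and $K_{X'}$ is not big. So $\kappa(X')=0$. By Kawamata's theorem \cite{Ka}, $\pi$ is birational.

Every $\widetilde G$-periodic proper subvariety $V\subset A$ is a point. To see this, note that $L_1-\pi^*\pi_*L_1$ is a combination of exceptional divisors. It is fixed by a finite-index subgroup and is multiplied by $\chi_1$, so it is zero. Since $V$ is dominated by a periodic proper subvariety of $X'$, the class $\pi_*L_1$ is numerically trivial on $V$. If $V$ contained a curve, its translates would contradict Lemma \ref{large}(2). In particular, each non-trivial element of $F$ has only finitely many fixed points, and $A/F$ is a torus quotient.

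Now let $X$ denote the original normal variety, and let $\Gamma\subset X\times A/F$ be the graph of the birational map just obtained. The union of the positive-dimensional fibres of $\Gamma\to X$ is a $G$-stable proper closed subset. So its image in $A/F$ is finite. But these fibres embed in $A/F$. Hence there are none, and $X\to A/F$ is a morphism. Its exceptional locus is $G$-stable, and it contracts every $G$-periodic proper subvariety to a point. Finally, the extension $\widetilde G\to G$ splits over a finite-index subgroup, by \cite[Lemma 2.4]{Z13}. \qed

\begin{setup}
{\bf Proof of Theorem \ref{ThA}}
\end{setup}

For each $g\in G$, the Perron--Frobenius theorem for cones gives a non-zero nef common eigenvector of $G$ whose character $\chi$ satisfies $\chi(g)=\rho(g)$ (cf.~\cite[\S 4]{DS}). For $g\ne\id$ the numbers $\rho(g)>1$ are bounded away from $1$, being spectral radii of integral matrices of a fixed size.

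Suppose that at most two non-trivial characters occur. As $r\ge2$, their logarithms are non-positive on some ray of $G\otimes\R$. There are elements $g\ne\id$ arbitrarily near this ray, and then $\rho(g)$ is arbitrarily near $1$. This is a contradiction.

So there are nef eigenvectors $L_1,L_2,L_3$ with distinct non-trivial characters. The stabilizer of a $G$-periodic proper subvariety $Y$ contains an element $g$ with $\chi_i(g)>1$. Hence ${L_i}_{|Y}\equiv0$ by (ii), and Theorem \ref{ThD} applies. \qed

\begin{setup}\label{pfB}
{\bf Proof of Corollary \ref{CorB}}
\end{setup}

By Theorem \ref{ThA}, it is enough to show that $G$ is primitive. Suppose that $X\dashrightarrow B$ is an equivariant fibration with $0<\dim B<\dim X$. We may take for $B$ the normalized closure of the family of general fibres in the Chow variety. Then $G$ acts biregularly on $B$ and on the graph $\Gamma\subset X\times B$.

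A periodic proper subvariety of $B$ would give a periodic proper subvariety of $X$ of positive dimension. So there is none. In particular $B$ is smooth, and the fibre of $\Gamma\to X$ over a periodic point is all of $B$. As $X$ is klt, $B$ is rationally connected by \cite[Corollary 1.5]{HM}.

By the holomorphic Lefschetz formula, each $g\in G$ has a fixed point on $B$. Its fixed locus is $G$-stable, hence equal to $B$. So every point of $B$ is periodic, a contradiction. \qed

\begin{setup}
{\bf Proof of Corollary \ref{CorC}}
\end{setup}

We check the hypotheses of Theorem \ref{ThD} on an equivariant resolution. An equivariant fibration can be made regular as in \ref{pfB}, and then forces $r\le n-2$ by \cite[Lemma 2.10]{Z09}. So $G$ is primitive.

By \cite{DS} (cf.~\cite[\S 2]{Z13}), there are nef eigenvectors $L_1,\dots,L_n$ on $X$ with $L_1\cdots L_n>0$, such that $(\log\chi_i)_i$ maps $G$ onto a lattice in the hyperplane $\sum x_i=0$ of $\R^n$. The proof of Lemma \ref{mono} shows that the sum of their numerical dimensions is at most $n$. So $L_i^2=0$. The class $L=\sum_{i=1}^nL_i$ is nef and big.

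Let $Y$ be periodic of dimension $k$, with $0<k<n$, and put $p=n-k+1\ge2$. Choose $g$ stabilizing $Y$, with $\lambda=\chi_1(g)>1$ and $\chi_i(g)<1$ for $i>1$. Set $H_j=(g^{-j})^*H$. For constants $C,C'$ independent of $j$,
\begin{align*}
\lambda^j\,(L_1\cdot Y\cdot H^{k-1})&=L_1\cdot Y\cdot H_j^{k-1}\le C\,H^p\cdot H_j^{k-1}\\
&\le C'\,L^p\cdot H_j^{k-1}=C'\,\big((g^j)^*L\big)^p\cdot H^{k-1}.
\end{align*}
The last term is $o(\lambda^j)$, because $L_1^2=0$ and $p\ge2$. Hence ${L_1}_{|Y}\equiv0$, and likewise for every $L_i$. So Theorem \ref{ThD} applies. \qed

\begin{thebibliography}{99}

\bibitem{AI} F.~Ambro and A.~Ito, Successive minima of line bundles, Adv. Math. \textbf{365} (2020), 107045.

\bibitem{An} F.~Angelini, An algebraic version of Demailly's asymptotic Morse inequalities, Proc. Amer. Math. Soc. \textbf{124} (1996), 3265--3269.

\bibitem{Ba} C.~M.~Barton, Tensor products of ample vector bundles in characteristic $p$, Amer. J. Math. \textbf{93} (1971), 429--438.

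\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{CDY} B.~Cadorel, Y.~Deng and K.~Yamanoi, Hyperbolicity and fundamental groups of complex quasi-projective varieties (III): applications, arXiv:2512.20360.

\bibitem{Ca} F.~Campana, Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes, J. Inst. Math. Jussieu \textbf{10} (2011), 809--934.

\bibitem{CP} F.~Campana and M.~P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

\bibitem{DHZ} T.-C.~Dinh, F.~Hu and D.-Q.~Zhang, Compact K\"ahler manifolds admitting large solvable groups of automorphisms, Adv. Math. \textbf{281} (2015), 333--352.

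\bibitem{DS} T.-C.~Dinh and N.~Sibony, Groupes commutatifs d'automorphismes d'une vari\'et\'e k\"ahl\'erienne compacte, Duke Math. J. \textbf{123} (2004), 311--328.

\bibitem{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, Local positivity of ample line bundles, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{ELMNP} L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, M.~Nakamaye and M.~Popa, Restricted volumes and base loci of linear series, Amer. J. Math. \textbf{131} (2009), 607--651.

\bibitem{GM} M.~Goresky and R.~MacPherson, Stratified Morse Theory, Springer, 1988.

\bibitem{Gr} H.~Grauert, \"Uber Modifikationen und exzeptionelle analytische Mengen, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem{GKP} D.~Greb, S.~Kebekus and T.~Peternell, Movable curves and semistable sheaves, Int. Math. Res. Not. (2016), 536--570.

\bibitem{HM} C.~D.~Hacon and J.~McKernan, On Shokurov's rational connectedness conjecture, Duke Math. J. \textbf{138} (2007), 119--136.

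\bibitem{HL} F.~Hu and S.~Li, Free abelian group actions on normal projective varieties: submaximal dynamical rank case, Canad. J. Math. \textbf{73} (2021), 1057--1073.

\bibitem{HK} J.-M.~Hwang and J.~Keum, Seshadri-exceptional foliations, Math. Ann. \textbf{325} (2003), 287--297.

\bibitem{Sur} Jet estimates and canonical non-vanishing -- A survey, arXiv:2612.21064.

\bibitem{Ji} S.~Jinnouchi, The Kobayashi--Hitchin correspondence for nef and big classes, arXiv:2603.10312.

\bibitem{Ka} Y.~Kawamata, Characterization of abelian varieties, Compositio Math. \textbf{43} (1981), 253--276.

\bibitem{Ku} A.~K\"uronya, Asymptotic cohomological functions on projective varieties, Amer. J. Math. \textbf{128} (2006), 1475--1519.

\bibitem{La} R.~Lazarsfeld, Positivity in Algebraic Geometry I, II, Springer, 2004.

\bibitem{Li} S.~Li, Free abelian group actions on projective fibered varieties, arXiv:2610.25778.

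\bibitem{Na} M.~Nakamaye, Seshadri constants and the geometry of surfaces, J. Reine Angew. Math. \textbf{564} (2003), 205--214.

\bibitem{OA} OpenAI, Log abundance in characteristic zero, preprint, 2026, github.com/openai/math.

\bibitem{SS} D.~van Straten and J.~Steenbrink, Extendability of holomorphic differential forms near isolated hypersurface singularities, Abh. Math. Sem. Univ. Hamburg \textbf{55} (1985), 97--110.

\bibitem{Su} X.~Sun, Direct images of bundles under Frobenius morphism, Invent. Math. \textbf{173} (2008), 427--447.

\bibitem{Z09} D.-Q.~Zhang, A theorem of Tits type for compact K\"ahler manifolds, Invent. Math. \textbf{176} (2009), 449--459.

\bibitem{Z13} D.-Q.~Zhang, Algebraic varieties with automorphism groups of maximal rank, Math. Ann. \textbf{355} (2013), 131--146.

\bibitem{Z16} D.-Q.~Zhang, $n$-dimensional projective varieties with the action of an abelian group of rank $n-1$, Trans. Amer. Math. Soc. \textbf{368} (2016), 8849--8872.

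\end{thebibliography}
\end{document}
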